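# A short proof of polynomial stability for non-linearly damped contraction semigroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Paunonen and Seifert proved two polynomial decay rates for the equation $\dot x=Ax-B\phi(B^*x)$. The first follows from a weak observability inequality. The second requires, in addition, a resolvent bound for $A-BB^*$ and that $\phi$ be linear to high order at the origin. We obtain both rates from one elementary argument, based on Plancherel's theorem and a linear recursion for the energy. No stability theorem or Tauberian theorem is quoted. The proof also shows that the second rate needs neither observability nor near-linearity.

## 1. Introduction

### Setting

Let $X$ and $U$ be complex Hilbert spaces. Let $A$ generate a contraction semigroup $(T(t))_{t\ge0}$ on $X$, let $B\colon U\to X$ be bounded and linear, and put $A_B=A-BB^*$ with domain $D(A)$. We consider

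$$\dot x(t)=Ax(t)-B\phi(B^*x(t)),\qquad t\ge0. \tag{1}$$

Throughout, $\phi\colon U\to U$ satisfies $\phi(0)=0$ and has the following three properties.

- It is monotone: $\operatorname{Re}\langle\phi(u)-\phi(v),u-v\rangle\ge0$ for all $u,v\in U$.
- It is locally Lipschitz, meaning Lipschitz on bounded sets. Remark 1 covers the weaker meaning of this term.
- There is $c>0$ such that
$$\operatorname{Re}\langle\phi(u),u\rangle\ge c\min\{\|u\|^2,1\},\qquad u\in U. \tag{2}$$

These are the assumptions of [16]. There, (2) is written in an equivalent form: for some $\delta>0$, the left side is $\gtrsim\|u\|^2$ when $\|u\|\le\delta$ and $\gtrsim1$ when $\|u\|>\delta$.

A *classical solution* is a function $x\in C^1([0,\infty);X)$ with values in $D(A)$ that satisfies (1). A *mild solution* is a continuous solution of

$$x(t)=T(t)x(0)-\int_0^tT(t-s)B\phi(B^*x(s))\,ds .$$

As in [16, Section 1], we take the standard well-posedness theory as given; see [11, Theorem 11.1.5]. Each initial value in $X$ gives a unique mild solution, which is classical if the initial value lies in $D(A)$. By monotonicity, any two solutions satisfy

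$$\|x_1(t)-x_2(t)\|\le\|x_1(0)-x_2(0)\|,\qquad t\ge0. \tag{3}$$

For $\alpha,\beta>0$, consider the following two conditions on the linear part.

**Observability $(\mathrm O_\beta)$.** There are $\tau,c_\tau>0$ such that
$$c_\tau\|(I-A)^{-\beta}z\|^2\le\int_0^\tau\|B^*T(t)z\|^2\,dt,\qquad z\in X.$$

**Resolvent bound $(\mathrm R_\alpha)$.** We have $i\mathbb R\subseteq\rho(A_B)$, and there is $C_0\ge1$ such that
$$\|(is-A_B)^{-1}\|\le C_0(1+|s|^\alpha),\qquad s\in\mathbb R.$$

### Previous results

**Theorem A** (Paunonen and Seifert [16, Theorem 2.1]). *Assume $(\mathrm O_\beta)$.*

1. *Then $i\mathbb R\subseteq\rho(A_B)$, every mild solution of (1) tends to $0$, and every classical solution satisfies $\|x(t)\|=O(t^{-1/(2\beta)})$ as $t\to\infty$.*
2. *Assume also $(\mathrm R_\alpha)$, and that for some $\gamma>\alpha/2+1$ and $\kappa,\varepsilon>0$,*
$$\|\phi(u)-\kappa u\|\lesssim\|u\|^\gamma,\qquad\|u\|\le\varepsilon. \tag{4}$$
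*Then every classical solution satisfies $\|x(t)\|=O(t^{-1/\alpha})$ as $t\to\infty$.*

For linear damping and $\beta\le1$, the first rate is due to Chill, Paunonen, Seifert, Stahn and Tomilov [9, Theorem 4.4] when $D(A)=D(A^*)$. Paunonen, Seifert and Vanspranghe [17, Theorem 4.2] removed the domain condition. For linear damping, the second rate is a case of the Borichev–Tomilov theorem [6].

More recent related work treats weak observability for linear second-order systems [2], homogeneous monotone operators with coercive dissipation [8], and impedance passive systems with saturated feedback [14]. I know of no proof of Theorem A other than the one in [16].

That proof obtains part 1 by the method of Ammari and Tucsnak [3], deriving a non-linear difference inequality and solving it with a lemma from [1]. It then uses the Batty–Duyckaerts theorem [5] and a modified form of a strong stability theorem of Curtain and Zwart [10].

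For part 2 it uses the Borichev–Tomilov rate for $A-\kappa BB^*$, a regularity theorem for convolutions, and an infinite-time admissibility theorem. These enter a three-term splitting of Duhamel's formula, which is applied repeatedly to improve the exponent from part 1.

### What is new

We prove the following stronger statement.

**Theorem B.**

**(a)** *$(\mathrm O_\beta)$ implies $(\mathrm R_{2\beta})$.*

**(b)** *Assume $(\mathrm R_\alpha)$. Then every mild solution of (1) tends to $0$. Moreover, for each $r>0$ there is $C_r$ such that every classical solution with $\|x(0)\|\le r$ satisfies*
$$\|x(t)\|\le C_r\,t^{-1/\alpha}\big(\|x(0)\|+\|\dot x(0)\|\big),\qquad t>0.$$

Part 1 of Theorem A is (a) followed by (b) with $\alpha=2\beta$. Part 2 is contained in (b), which assumes neither $(\mathrm O_\beta)$ nor (4).

The simplification comes from not treating the non-linearity as a small perturbation. Write $E=\|x\|^2$. On a time interval $[a,b]$, we bound the contribution of the non-linearity by $K(E(a)-E(b))$, a multiple of the energy lost on that same interval. The size of $K$ does not matter, because an inequality
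$$E(b)\le\tfrac12E(a)+K\big(E(a)-E(b)\big)+\text{error}$$
always rearranges to $E(b)\le\theta E(a)+\text{error}$ with $\theta<1$. This replaces the bootstrap and all the auxiliary theorems listed above.

Several ingredients are known. The proof of (a) is a Hautus-type argument in the spirit of Russell and Weiss [18]; see [4, 9] for such arguments applied to damped generators. Inequality (7) below is known; see [9, Section 2]. Cutting off in time and applying Plancherel's theorem is the method by which Burq and Zworski [7] and Miller [15] derive observability from resolvent estimates. Helffer and Sjöstrand [13] use the same device for exponential bounds on semigroups. The new step is to apply it to the non-linear trajectory, on a window of arbitrary length, to obtain the recursion (9).

### Tools

Besides well-posedness and Plancherel's theorem for Hilbert-space-valued functions, we use only the following textbook facts.

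- The operators $A$ and $A^*$ are dissipative, and $A_B$ generates a contraction semigroup.
- Every boundary point of the spectrum of a closed operator is an approximate eigenvalue [12, Proposition IV.1.10].
- The moment inequality [12, Theorem II.5.34], also used in [16], gives a constant $C$ such that
$$\|z\|^{1+\beta}\le C\,\|(I-A)z\|^{\beta}\,\|(I-A)^{-\beta}z\|,\qquad z\in D(A). \tag{5}$$

## 2. Proof of Theorem B(a)

Implicit constants in this section do not depend on $s$ or $z$. Let $s\in\mathbb R$, let $z\in D(A)$ with $\|z\|=1$, and put
$$f=(is-A_B)z,\qquad \epsilon=\|f\|^{1/2}.$$
We claim that $1\lesssim(1+|s|)^\beta\epsilon$. We may assume $\epsilon\le1$.

Since $A$ is dissipative, $\|B^*z\|^2\le\operatorname{Re}\langle f,z\rangle\le\epsilon^2$. Hence $g=(is-A)z=f-BB^*z$ satisfies $\|g\|\lesssim\epsilon$. The derivative of $e^{-ist}T(t)z$ is $-e^{-ist}T(t)g$, so $\|T(t)z-e^{ist}z\|\le t\|g\|$. Therefore
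$$\|B^*T(t)z\|\le\|B^*z\|+\tau\|B\|\|g\|\lesssim\epsilon,\qquad0\le t\le\tau,$$
and $(\mathrm O_\beta)$ gives $\|(I-A)^{-\beta}z\|\lesssim\epsilon$. Also $\|(I-A)z\|=\|(1-is)z+g\|\lesssim1+|s|$. The claim now follows from (5).

Squaring the claim and rescaling $z$, we obtain
$$\|z\|\lesssim(1+|s|)^{2\beta}\|(is-A_B)z\|,\qquad z\in D(A),\ s\in\mathbb R.$$
The spectrum of $A_B$ lies in the closed left half-plane. A spectral point on $i\mathbb R$ would thus be a boundary point, hence an approximate eigenvalue, and the last estimate excludes this. So $i\mathbb R\subseteq\rho(A_B)$, and the same estimate gives $(\mathrm R_{2\beta})$. ∎

## 3. Proof of Theorem B(b)

Let $x$ be a classical solution with $\|x(0)\|\le r$. Put
$$E=\|x\|^2,\qquad u=B^*x,\qquad w=u-\phi(u),\qquad N=\|x(0)\|+\|\dot x(0)\|.$$
Then (1) reads $\dot x=A_Bx+Bw$. Applying (3) to $x(\cdot+h)$ and $x$, dividing by $h$ and letting $h\downarrow0$ gives $\|\dot x(t)\|\le\|\dot x(0)\|$.

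**Step 1. The energy loss controls $w$.** By dissipativity of $A$ and (2),
$$-\dot E\ge2\operatorname{Re}\langle\phi(u),u\rangle\ge2c\min\{\|u\|^2,1\}.$$
So $E$ is non-increasing, and $u$ stays in the ball of radius $r\|B\|$. On this ball we have $\|u\|^2\lesssim\min\{\|u\|^2,1\}$ and $\|\phi(u)\|\lesssim\|u\|$. Hence $\|w\|^2\le-K\dot E$ for some $K>0$ depending only on $r$, $B$ and $\phi$. Integrating,

$$\int_a^b\|w\|^2\,dt\le K\big(E(a)-E(b)\big),\qquad0\le a<b. \tag{6}$$

**Step 2. An estimate at each frequency.** Write $R=(is-A_B)^{-1}$. For $g\in X$, the vector $p=R^*g$ lies in $D(A^*)$ and solves $(-is-A^*+BB^*)p=g$. Since $A^*$ is dissipative,
$$\|B^*R^*g\|^2=\|B^*p\|^2\le\operatorname{Re}\langle g,p\rangle\le\|R\|\,\|g\|^2.$$
Taking adjoints gives

$$\|RB\|^2\le\|R\|. \tag{7}$$

Let $M\ge2C_0$. We claim that whenever $s\in\mathbb R$, $z\in D(A)$ and $(is-A_B)z=f+Bv$,

$$\|z\|^2\le2M^2\|f\|^2+2M\|v\|^2+(2C_0/M)^{2/\alpha}s^2\|z\|^2. \tag{8}$$

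If $\|R\|\le M$, the first two terms on the right suffice, by (7) and $z=Rf+RBv$. If $\|R\|>M$, then $(\mathrm R_\alpha)$ gives $C_0|s|^\alpha>M-C_0\ge M/2$, so the last term suffices.

**Step 3. A recursion for the energy.** Put $\theta=(K+\frac12)/(K+1)<1$ and $C_1=2(4\pi C_0)^{2/\alpha}$. We show that

$$E(b)\le\theta E(a)+C_1N^2(b-a)^{-2/\alpha},\qquad0\le a<b. \tag{9}$$

Write $b-a=2\pi M$, so that the last term equals $2N^2(2C_0/M)^{2/\alpha}$. If $M<2C_0$, then (9) holds because $E(b)\le N^2$. So assume $M\ge2C_0$.

Let $\chi(t)=\sin\frac{t-a}{2M}$ on $[a,b]$. This function vanishes at both endpoints and satisfies
$$|\chi|\le1,\qquad|\dot\chi|\le1,\qquad\int_a^b\chi^2\,dt=\pi M,\qquad\int_a^b\dot\chi^2\,dt=\frac{\pi}{4M}.$$
The function $y=\chi x$ satisfies $\|\dot y\|\le N$ and
$$\dot y-A_By=\dot\chi x+B(\chi w)\qquad\text{on }[a,b].$$

Extend these functions by zero and take Fourier transforms in $t$. Since $y(a)=y(b)=0$, the transform of $\dot y$ is $is\hat y(s)$. Since $A_B$ is closed and $A_By$ is continuous on $[a,b]$, we have $\hat y(s)\in D(A)$ and
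$$(is-A_B)\hat y(s)=\widehat{\dot\chi x}(s)+B\,\widehat{\chi w}(s),\qquad s\in\mathbb R.$$
Apply (8), integrate over $s$, and use Plancherel's theorem. This gives
$$\int_a^b\chi^2E\,dt\le2M^2\int_a^b\dot\chi^2E\,dt+2M\int_a^b\chi^2\|w\|^2\,dt+(2C_0/M)^{2/\alpha}\int_a^b\|\dot y\|^2\,dt.$$
Now use (6) and the bounds $E(b)\le E\le E(a)$ on $[a,b]$, and divide by $\pi M$. As $2/\pi<1$, we get
$$E(b)\le\tfrac12E(a)+K\big(E(a)-E(b)\big)+2N^2(2C_0/M)^{2/\alpha}.$$
Moving $KE(b)$ to the left and dividing by $K+1$ proves (9).

**Step 4. Conclusion.** Choose $\lambda\in(0,1)$ so close to $1$ that $\eta=\theta\lambda^{-2/\alpha}<1$, and put $F(t)=t^{2/\alpha}E(t)$. Taking $a=\lambda t$ and $b=t$ in (9) gives
$$F(t)\le\eta F(\lambda t)+C_1N^2(1-\lambda)^{-2/\alpha}.$$
Since $F$ is continuous, we may take the maximum over any interval $[0,t_1]$ and absorb the first term on the right:
$$\max_{[0,t_1]}F\le\frac{C_1(1-\lambda)^{-2/\alpha}}{1-\eta}\,N^2.$$
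The right side does not depend on $t_1$, so this is the asserted estimate for classical solutions.

Finally, let $x$ be a mild solution and let $z\in D(A)$. The classical solution starting at $z$ tends to $0$, so (3) gives $\limsup_{t\to\infty}\|x(t)\|\le\|x(0)-z\|$. As $D(A)$ is dense, $x(t)\to0$. ∎

This completes the proof of Theorem B, and hence of Theorem A.

## 4. Remarks

**1. The meaning of "locally Lipschitz".** If $U$ is infinite-dimensional, being Lipschitz near each point is weaker than being Lipschitz on bounded sets. The proof gives Theorem A under this reading too.

Apart from well-posedness, Lipschitz continuity was used only for the bound $\|\phi(u(t))\|\lesssim\|u(t)\|$ in Step 1. Without that bound, Step 1 still gives $\|u\|^2\lesssim-\dot E$, so $u\in L^2(0,\infty;U)$. As $\dot u$ is bounded, $u(t)\to0$.

Choose $d>0$ such that $\phi$ is Lipschitz on the ball of radius $d$ about $0$. The required bound holds whenever $\|u(t)\|<d$. The remaining times form a compact set, on which $\|\phi(u(t))\|/\|u(t)\|$ is continuous and hence bounded. Thus (6) holds with a constant $K$ depending on the solution, and Steps 2–4 give $\|x(t)\|=O(t^{-1/\alpha})$ as before.

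**2. Non-linearities now covered.** The saturation $\phi(u)=u/(1+\|u\|)$ satisfies (4) only for $\gamma\le2$, so part 2 of Theorem A applies to it only when $\alpha<2$. The two-channel feedback
$$\phi(u_1,u_2)=\Big(\frac{u_1}{1+|u_1|},\ \frac{2u_2}{1+|u_2|}\Big)$$
on $\mathbb C^2$ does not satisfy (4) for any $\gamma>1$. Theorem B(b) applies to both, for every $\alpha>0$.

**3. The linear case.** With $B=0$, Section 3 proves the implication from resolvent growth to decay in the Borichev–Tomilov theorem, for contraction semigroups. That implication is thus a special case of the argument rather than an input to it.
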